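# The sharp cutoff criterion under non-negative Ollivier curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta$ be the inverse of the smallest non-zero transition probability of a finite Markov chain. We prove that chains with non-negative Ollivier curvature exhibit cutoff as soon as
$$t_{\rm mix}\gg t_{\rm rel}^2\log^2\big(1+\sqrt{\Delta/t_{\rm rel}}\big),$$
and that this threshold is optimal in every regime of $(t_{\rm rel},\Delta)$. In particular, Peres' product condition implies cutoff in this class when $\Delta$ is bounded, but not when $\Delta$ may diverge, however slowly. We also find the optimal bound on the mixing window in terms of a positive curvature bound.

## 1. Introduction

### Setting

Let $P$ be an irreducible stochastic matrix on a finite set with at least two points, such that $P(x,y)>0\iff P(y,x)>0$. Let $\pi$ be its invariant law, $L=P-I$ and $P_t=e^{tL}$. Write $x\sim y$ if $x\ne y$ and $P(x,y)>0$. Let $\rho$ be the graph distance, $W$ the associated $L^1$ Wasserstein distance, and
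$$\Delta=\max_{x\sim y}1/P(x,y).$$

The chain has *(Ollivier) curvature at least $\kappa$* [O] if $W(\mu P_t,\mu'P_t)\le e^{-\kappa t}W(\mu,\mu')$ for all $\mu,\mu',t$. Equivalently, ${\rm Lip}(P_tf)\le e^{-\kappa t}{\rm Lip}(f)$ for all $f,t$.

The relaxation time $t_{\rm rel}\ge\frac12$ is the best constant in ${\rm Var}_\pi f\le t_{\rm rel}\,\mathcal E(f)$, where
$$\mathcal E(f)=\pi(\Gamma f),\qquad \Gamma f(x)=\tfrac12\sum_yP(x,y)(f(y)-f(x))^2 .$$
Put
$${\rm tv}(t)=\max_x\|P_t(x,\cdot)-\pi\|_{\rm TV},\qquad t_{\rm mix}(\varepsilon)=\min\{t:{\rm tv}(t)\le\varepsilon\},$$
and $t_{\rm mix}=t_{\rm mix}(1/4)$. The *window* is $w(\varepsilon)=t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)$. A sequence of chains has *cutoff* if $w(\varepsilon)=o(t_{\rm mix})$ for all $\varepsilon\in(0,\frac12)$.

### Previous results

For reversible chains, cutoff implies the *product condition* $t_{\rm mix}\gg t_{\rm rel}$. Peres conjectured the converse. It fails in general, by examples of Aldous and Pak (see [LP, Chapter 18]), but holds for birth–death chains [DLP]. It is a central question how far curvature repairs the conjecture.

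Salez [S1] proved that non-negative curvature, in the sense of either Ollivier or Bakry–Émery, gives cutoff when
$$t_{\rm mix}\gg (t_{\rm rel}\log\Delta)^2. \tag{1}$$
With curvature at least $\kappa>0$, he showed that $t_{\rm mix}\gg t_{\rm rel}\log\Delta/\sqrt\kappa$ also suffices. Much more is now known for **Bakry–Émery** curvature.

* The product condition suffices for non-negatively curved diffusions [S2].
* The condition $t_{\rm mix}\gg t_{\rm rel}\log\Delta$ suffices for non-negatively curved chains [PS1], [S3, Theorem 5.3].
* Curvature at least $\kappa>0$ gives $w(\varepsilon)\le\frac3{2\kappa}\log\frac1\varepsilon$ [PS3].
* A sharp criterion is known for random walks on abelian groups [BHS].

For **Ollivier** curvature, the notion behind path coupling, (1) has to my knowledge remained the best general criterion. This left open whether (1) is sharp, whether the Bakry–Émery results carry over, and whether the product condition suffices even for bounded $\Delta$. (For bounded $\Delta$, non-negatively curved reversible *transitive* chains never have cutoff [MS]. Non-transitive ones can, as the biased walk on a segment shows.)

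### New results

We answer all three questions. Define
$$\Theta(r,d)=r\log\big(1+\sqrt{d/r}\big),\qquad \Theta=\Theta(t_{\rm rel},\Delta).$$
The function $\Theta(r,d)$ is homogeneous of degree one. Both it and $\Theta(r,d)^2/r$ increase in each variable, because $\log(1+u)/u$ decreases.

**Theorem 1.** *If the curvature is at least $\kappa\ge0$, then for $\varepsilon\in(0,\frac12)$,*
$$w(\varepsilon)\le4\varepsilon^{-3/2}\Big(\Theta\sqrt{\min\{t_{\rm mix}(1-\varepsilon),1/\kappa\}}+5\Theta^2\Big).$$
*In particular, non-negatively curved chains with $t_{\rm mix}\gg\Theta^2$ have cutoff.*

Reversibility is not assumed. For $\Delta\ge2$ we have $\Theta\lesssim t_{\rm rel}\log\Delta$, so this contains (1). We also have $\Theta^2\le\Delta\,t_{\rm rel}$, which gives a criterion that is linear in $t_{\rm rel}$.

**Corollary.** *Non-negatively curved chains with $t_{\rm mix}\gg\Delta\, t_{\rm rel}$ have cutoff. For reversible non-negatively curved chains with bounded $\Delta$, cutoff is equivalent to the product condition.*

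The threshold $\Theta^2$ cannot be lowered in any regime.

**Theorem 2.** *Let $r_n,d_n\ge1$ be arbitrary sequences with $d_n\to\infty$. There are reversible chains with non-negative curvature and without cutoff such that*
$$t_{\rm rel}\asymp r_n,\qquad \Delta\lesssim d_n,\qquad t_{\rm mix}(\varepsilon)\asymp\Theta(r_n,d_n)^2\quad\text{for every }\varepsilon\in(0,1).$$
*If $d_n\le r_n$, the underlying graphs have degree at most $8$.*

All these chains satisfy the product condition, since $\Theta(r,d)^2/r\ge\log^2(1+\sqrt d)$ for $r\ge1$. Two special cases are worth noting.

* For $r_n=d_n=n$, there is no cutoff although $t_{\rm mix}/t_{\rm rel}\gtrsim\Delta$. So the factor $\log\Delta$ of the Bakry–Émery criterion must be replaced by $\Delta$.
* For $r_n=1$, there is no cutoff although $t_{\rm rel}\asymp1$ and $t_{\rm mix}\gtrsim\log^2\Delta$. So the squared logarithm in (1) is necessary.

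Finally, the bound $w=O(1/\kappa)$ of [PS3] fails for Ollivier curvature, by exactly a logarithm.

**Theorem 3.** *(a) A reversible chain with curvature at least $\kappa>0$ satisfies*
$$w(\varepsilon)\le C_\varepsilon\,\kappa^{-1}\log\big(2+\min\{\Delta,1/\kappa\}\big).$$
*(b) There are reversible nearest-neighbour chains on rectangles of $\mathbb Z^2$, with curvature at least $\kappa_n>0$ and without cutoff, such that*
$$\kappa_n\,t_{\rm mix}\asymp\log(1/\kappa_n)\asymp\log\Delta\to\infty.$$

Part (a) follows quickly from Section 2. The main content is (b).

### Where the ideas come from

The examples build on Münch's counterexample [M] to a log-Sobolev conjecture of Salez and Youssef. He exploits the fact that the curvature of a birth–death chain depends only on its drift. Fast motion on a plateau of the invariant measure can therefore be joined to slow motion on an exponential slope, at no cost in curvature.

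By [DLP], no birth–death chain can prove Theorem 2 or 3(b). We instead let the fast motion run along a plateau in a second direction, and let a clock switch it off. A jump in the clock's drift pays for the switch. The chain is left at a random point, and the duration of its slow descent depends on that point, as with the two routes in Aldous' example.

The proof of Theorem 1 follows the transport scheme that Pedrotti and Salez [PS2] developed on smooth spaces. The new ingredient is Lemma 4, a substitute for Wang's log-Harnack inequality under Ollivier curvature. (See [DLZ] for a discrete log-Harnack inequality under Bakry–Émery curvature.) As in [MS], the gain comes from a single geodesic step, which has rate at least $1/\Delta$.

## 2. Upper bounds on the window

Throughout this section the curvature is non-negative. Let $\psi(c)=e^c-1-c\ge0$.

**Lemma 4.** *Let $c,t>0$, and suppose $\max f-\min f\le t\psi(c)/\Delta$. Then for all $x,y$,*
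$$P_tf(x)\le\log P_te^f(y)+c\,\rho(x,y).$$

*Proof.* Put $u_s=P_sf$, $g_s=\log P_se^f$ and
$$m(s)=\max_{x,y}\{u_s(x)-g_s(y)-c\rho(x,y)\}.$$
The function $m$ is locally Lipschitz and $m(0)\le\max f-\min f$. It suffices to show that $m'(s)\le-\psi(c)/\Delta$ at every point of differentiability with $m(s)>0$.

Fix such an $s$ and a maximizing pair $(x,y)$. Jensen's inequality gives $u_s\le g_s$, so $x\neq y$.

Integrate the inequality $u_s(x')-g_s(y')\le m(s)+c\rho(x',y')$ against an optimal coupling of $P_h(x,\cdot)$ and $P_h(y,\cdot)$. Non-negative curvature gives
$$P_hu_s(x)-P_hg_s(y)\le m(s)+c\rho(x,y)=u_s(x)-g_s(y).$$
Letting $h\downarrow0$, we get $Lu_s(x)\le Lg_s(y)$.

Choose $z\sim y$ with $\rho(x,z)=\rho(x,y)-1$. Maximality of $(x,y)$ gives $g_s(z)-g_s(y)\ge c$. Hence
$$\partial_sg_s(y)=Lg_s(y)+\sum_{y'}P(y,y')\,\psi\big(g_s(y')-g_s(y)\big)\ge Lg_s(y)+\psi(c)/\Delta .$$
Therefore $m'(s)=Lu_s(x)-\partial_sg_s(y)\le-\psi(c)/\Delta$. ∎

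**Proposition 5.** *For every probability measure $\mu$ and every $t>0$,*
$$\|\mu P_t-\pi\|_{\rm TV}\le\frac4t\big(t_{\rm rel}+\Theta\,W(\mu,\pi)\big).$$

*Proof.* Let $v=\sqrt{\Delta/t_{\rm rel}}$ and $c=2\log(1+v)=2\Theta/t_{\rm rel}$. Then
$$\psi(c)=v^2+2v-2\log(1+v)\ge\Delta/t_{\rm rel}.$$
Put $s=t/2$ and $A=s/t_{\rm rel}$. Let $h$ be the density of $\mu P_s$ with respect to $\pi$, and let $U=\{h>e^A\}$, so that $\pi(U)\le e^{-A}$.

Lemma 4 applies at time $s$ to $f=A\mathbf 1_U$. Integrate it against an optimal coupling of $\mu$ and $\pi$, and use Jensen's inequality:
$$A\cdot\mu P_s(U)\le\log\pi(e^f)+cW(\mu,\pi)\le\log2+cW(\mu,\pi).$$

We now truncate, as in [S1]. The function $h_0=h\mathbf 1_{U^c}$ satisfies $\|h_0\|_{L^2(\pi)}^2\le e^A$. The adjoint semigroup $P_s^*$ satisfies the same Poincaré inequality, so
$$\|P_s^*h_0-\pi(h_0)\|_{L^2(\pi)}\le e^{-s/t_{\rm rel}}e^{A/2}=e^{-A/2}.$$
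Consequently
$$\|\mu P_{2s}-\pi\|_{\rm TV}\le\mu P_s(U)+\tfrac12e^{-A/2}\le\frac{2+cW(\mu,\pi)}A .$$
This is the claim. ∎

**Proof of Theorem 1.** Let $t_0=t_{\rm mix}(1-\varepsilon)$ and $\mu=P_{t_0}(x,\cdot)$, with $x$ arbitrary. If $f$ is $1$-Lipschitz, then ${\rm Var}_\pi f\le t_{\rm rel}$ and
$${\rm Var}_\mu f=2\int_0^{t_0}P_{t_0-s}\Gamma(P_sf)(x)\,ds\le\int_0^{t_0}e^{-2\kappa s}ds\le\min\{t_0,1/\kappa\}.$$

Following [PS2], let $\lambda$ be $\mu\wedge\pi$ normalized to have mass one. Then $\lambda\le\mu/\varepsilon$, so Cauchy–Schwarz gives $|\lambda f-\mu f|\le\sqrt{{\rm Var}_\mu f/\varepsilon}$. The same holds with $\pi$ in place of $\mu$. By Kantorovich duality,
$$W(\mu,\pi)\le\varepsilon^{-1/2}\big(\sqrt{\min\{t_0,1/\kappa\}}+\sqrt{t_{\rm rel}}\big). \tag{2}$$
Proposition 5 now gives
$$w(\varepsilon)\le4\varepsilon^{-3/2}\big(t_{\rm rel}+\Theta\sqrt{t_{\rm rel}}+\Theta\sqrt{\min\{t_0,1/\kappa\}}\big).$$
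Since $t_{\rm rel}\ge\frac12$ and $\Delta\ge1$, we have $\Theta^2/t_{\rm rel}\ge\frac12\log^2(1+\sqrt2)>\frac13$. Hence $t_{\rm rel}+\Theta\sqrt{t_{\rm rel}}\le5\Theta^2$. ∎

**Proof of Theorem 3(a).** Applying the Lipschitz contraction to an eigenfunction gives $t_{\rm rel}\le1/\kappa$, and so $\Theta\le\sqrt{\Delta/\kappa}$. With $\mu$ as above, (2) gives
$$W(\mu P_s,\pi)\le 2e^{-\kappa s}/\sqrt{\kappa\varepsilon}.$$
Total variation is at most $W$, so $w(\varepsilon)\le C_\varepsilon\kappa^{-1}\log(2+1/\kappa)$.

Alternatively, take $s=(\log\Delta)/(2\kappa)$. Then $\Theta\,W(\mu P_s,\pi)\le2/(\kappa\sqrt\varepsilon)$. By Proposition 5, a further time $C_\varepsilon/\kappa$ suffices. ∎

## 3. Proof of Theorem 2

In both constructions we use the standard path coupling criterion. Suppose that from every pair of adjacent states, the jumps of two copies can be coupled so that their distance has drift at most $-\kappa$. Then the curvature is at least $\kappa$. Indeed, $W(P_h(x,\cdot),P_h(y,\cdot))\le1-\kappa h+O(h^2)$ on edges. One extends this along geodesics, iterates, and lets $h\to0$.

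### 3.1 Construction

We drop the index $n$. Set
$$\delta=\frac1{\min(r,d)},\qquad\beta=\frac12\sqrt{\frac{\min(r,d)}r},\qquad q=1-\beta,\qquad \ell=1+\big\lfloor\log_{36}\max(1,d/r)\big\rfloor,$$
$$N=100\Big\lceil\frac{\ell^2}{\delta\beta}\Big\rceil,\qquad T=\frac{3N}{\delta\beta}.$$
The quantity $\ell/(\delta\beta)$ equals $2\sqrt{rd}$ if $d\le r$, and $2r\ell$ if $d\ge r$. Hence
$$\delta\beta^2=\frac1{4r},\qquad \sqrt T\asymp\frac N\ell\asymp\Theta(r,d)\to\infty,\qquad 12\beta N=\frac Tr\to\infty. \tag{3}$$

**Urns.** Let $\Sigma=\{\eta\in\mathbb Z_{\ge0}^3:\eta_0+\eta_1+\eta_2=N\}$, viewed as $N$ balls in three urns. Put
$$X=\eta_1+\eta_2,\qquad\nu(\eta)\propto q^{X},\qquad\|\eta-\eta'\|=\max_i|\eta_i-\eta_i'|=\tfrac12\sum_i|\eta_i-\eta'_i|.$$
We use two $\nu$-reversible kernels on $\Sigma$.

* An **$S$-step** picks $(i,j)\in\{0,1,2\}^2$ uniformly. If urn $i$ is non-empty, it moves a ball from $i$ to $j$, with probability $q$ if $i=0$ and with probability $1$ otherwise.
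* A **$V$-step** picks $\xi$ uniformly in $\{-\ell,\dots,\ell\}$ and proposes $\eta+(0,\xi,-\xi)$. The proposal is accepted if it lies in $\Sigma$.

Thus $V$ moves along the level sets of $\nu$. Let
$$\mathcal S=\tfrac12(S-I)+\tfrac1{2\ell}(S^\ell-I).$$
This generator jumps at rate at most $1$. Counting $S^\ell$ as $\ell$ successive $S$-steps, it makes on average one $S$-step per unit time.

**Clock.** Let $k_0=\lceil\sqrt T\rceil$ and $k_1=k_0+\lceil6T\rceil$. The clock is an autonomous birth–death chain on $\{0,\dots,k_1\}$. It moves up at rate $1$ when $k<k_1$. It moves down at rate $2$ when $1\le k\le k_0$, and at rate $4$ when $k>k_0$.

**The chain.** The state is $(k,\eta)$. While the clock is at $k$, the urns evolve with generator
$$G_k=\begin{cases}(V-I)+\frac\delta{100}\mathcal S,&k>k_0,\\[2pt] \delta\,\mathcal S,&k\le k_0.\end{cases}$$
The full generator $G$ is reversible for the product $\pi$ of the clock's invariant law and $\nu$. Its total jump rate is at most $7$, and we take $P=I+G/7$. We work in the time scale of $G$, which changes all times by a factor of $7$.

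If $\|\eta-\eta'\|\le\ell$, then $S^\ell(\eta,\eta')\ge18^{-\ell}$, and no longer jump is possible. Therefore
$$\rho\big((k,\eta),(k',\eta')\big)=|k-k'|+\big\lceil\|\eta-\eta'\|/\ell\big\rceil,\qquad \Delta\lesssim\frac{\ell\,18^\ell}\delta\le\frac{36^\ell}{\delta}\le36d .$$
If $d\le r$, then $\ell=1$ and the degree is at most $6+2=8$.

### 3.2 Curvature

**Lemma 6.** *From any $\eta,\eta'\in\Sigma$, two $S$-steps can be coupled so that $\|\eta-\eta'\|$ does not increase. The same holds for two $V$-steps.*

*Proof.* For $S$, use the same pair $(i,j)$ and the same coin. The difference changes only if exactly one copy moves, say because $\eta_i=0<\eta_i'$. Then $|\eta_i-\eta_i'|$ drops by one and $|\eta_j-\eta'_j|$ grows by at most one.

For $V$, take integers $a\le y\le b$. Let $Y=y+\xi$ if this lies in $[a,b]$, and $Y=y$ otherwise. For integer $u$,
$$\mathbb P(Y>u)=\begin{cases}\dfrac{(\min(b,y+\ell)-u)_+}{2\ell+1},&u\ge y,\\[8pt]1-\dfrac{(u+1-\max(a,y-\ell))_+}{2\ell+1},&u<y.\end{cases}$$
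Both expressions are non-decreasing in $(a,y,b)$. The first is below $\frac12$ and the second is above $\frac12$. So $Y$ is stochastically increasing in $(a,y,b)$. By translation invariance, the quantile coupling for two triples places $Y'-Y$ between the minimum and the maximum of $a'-a$, $y'-y$, $b'-b$.

Apply this with $(a,y,b)=(0,\eta_1,\eta_1+\eta_2)$, and write $v=\eta'-\eta$. The new value of $v_1$ lies in the convex hull of $\{0,v_1,v_1+v_2\}$. The sum $v_1+v_2=-v_0$ is unchanged, so the new value of $v_2$ lies in the convex hull of $\{v_1+v_2,v_2,0\}$. All these numbers have modulus at most $\|v\|$. ∎

We now check the two types of edge.

*Edges $(k,\eta)\sim(k,\eta')$.* Move the clocks together and use Lemma 6 for the urns. The distance stays at most $1$.

*Edges $(k,\eta)\sim(k+1,\eta)$.* Let the clocks jump independently. The clock's drift is non-increasing in $k$, so this contributes at most $0$ to the drift of the distance. When $k=k_0$ it contributes $-2$.

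If $k\ne k_0$, move the urns together. If $k=k_0$, match the urn jumps common to both generators. The remaining jumps have total rate at most $2$, and each increases the distance by at most $1$.

Hence the curvature is non-negative.

### 3.3 Relaxation time

We use a discrete Hardy inequality. If positive weights on $\{0,\dots,m\}$ satisfy $\gamma(j+1)\le\theta\gamma(j)$ with $\theta<1$, then
$$\sum_j\gamma(j)(g(j)-g(0))^2\le(1-\sqrt\theta)^{-2}\sum_{j\ge1}\gamma(j)(g(j)-g(j-1))^2. \tag{4}$$
To see this, apply the triangle inequality in $L^2(\gamma)$ to $g(j)-g(0)=[g(j)-g(j-1)]+[g(j-1)-g(0)]$. With $\theta=\frac12$, (4) shows that the clock has relaxation time $O(1)$.

Identify $\eta$ with $(a,b)=(\eta_1,\eta_2)$ and put $\gamma(a)=\beta q^a$. Since $\beta N\to\infty$, we have $\nu(a,b)=(1+o(1))\gamma(a)\gamma(b)$. If $(a,b)$ and $(a',b')$ lie in $\Sigma$, so does at least one of $(a,b')$ and $(a',b)$. Passing through that point gives
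$${\rm Var}_\nu f\lesssim\sum_a\gamma(a)\sum_{b,b'\le N-a}\gamma(b)\gamma(b')\big(f(a,b)-f(a,b')\big)^2+(\text{the same with coordinates exchanged}).$$
By (4) with $\theta=q$, this is $\lesssim\beta^{-2}\mathcal E_S(f)$, where $\mathcal E_S$ is the Dirichlet form of $S$.

The Dirichlet form of $G$ dominates that of the product of the clock with $\frac\delta{200}(S-I)$. By tensorization, $t_{\rm rel}\lesssim1+1/(\delta\beta^2)\lesssim r$.

Conversely, ${\rm Var}_\nu X\asymp\beta^{-2}$, and $V$-steps preserve $X$. The spectral theorem gives $\mathcal E_{S^\ell}\le\ell\,\mathcal E_S$, so $X$ has $G$-energy at most $\delta$. Thus $t_{\rm rel}\asymp r$.

It follows from (3) that $t_{\rm rel}=o(T)$ and $\Theta\lesssim\sqrt T$. Let $z_*=(0,(N,0,0))$, so that $\rho(z_*,(k,\eta))=k+\lceil X/\ell\rceil$. The mean of this distance under $\pi$ is $O(1+1/(\beta\ell))=o(\sqrt T)$. Proposition 5 therefore gives:

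> **(★)** Started from a state with $k=o(\sqrt T)$ and $X=o(N)$, the chain is within $o(1)$ of $\pi$ in total variation at time $T/100$.

### 3.4 The slow descent

Fix any sequence of initial states $(k,\eta)$, and consider times in $[0,5T]$. "With high probability" (whp) means with probability $1-o(1)$.

Let $\tau$ be the supremum of the times in $[0,5T]$ at which the clock exceeds $k_0$, with $\tau=0$ if there are none. Whp:

* $\tau=(k-k_0)_+/3+o(T)\le2T+o(T)$;
* before $\tau$, the clock spends time $o(T)$ in $\{0,\dots,k_0\}$;
* the clock is at most $T^{1/4}$ throughout $[\tau+T/100,5T]$.

Indeed, the clock reaches $\{0,\dots,k_0\}$ at time $(k-k_0)_+/3+o(T)$ by the law of large numbers. It then reaches $0$ in expected time $O(\sqrt T)$. From $0$, it exceeds $T^{1/4}$ within time $5T$ with probability $O(T2^{-T^{1/4}})$.

Since the clock is autonomous, we may condition on a clock path with these three properties. All estimates below are uniform over such paths.

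The number $J(t)$ of $S$-steps up to time $t$ has independent increments, and its variance is at most $5\delta T\ell=o((\delta T)^2)$. So whp, uniformly in $t$,
$$J(t)=\delta\Big(\frac{\min(t,\tau)}{100}+(t-\tau)_+\Big)+o(\delta T). \tag{5}$$

Define
$$D=\eta_1-\eta_2,\qquad \varphi^i=X+\eta_i\ \ (i=1,2),\qquad\varphi=\max(\varphi^1,\varphi^2)=\frac{3X+|D|}2\le2N .$$
With $I_i=\mathbf 1_{\{\eta_i=0\}}$, the expected increments in one $S$-step are
$$X:\ \frac{-2\beta-2qI_0+I_1+I_2}9,\qquad D:\ \frac{I_1-I_2}3,\qquad\varphi^i:\ \frac{-\beta-qI_0+I_i}3. \tag{6}$$

For each of $X,D,\varphi^1,\varphi^2$, sum over the $S$-steps the increment minus its conditional mean. This gives four martingales with bounded increments. Let $M$ be their largest absolute value up to time $5T$. The expected number of $S$-steps is at most $15N/\beta=o(N^2)$, so Doob's inequality gives $M=o(N)$ whp.

**Lemma 7.** *Whp the following hold for all $t\in[\tau,5T]$.*

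*(i) $\varphi_t\le\big(\varphi_\tau-N(t-\tau)/T\big)_++o(N)$.*

*(ii) If $\varphi_\tau\le1.9N$ and $X_\tau\le0.99N$, then $\varphi_t\ge\varphi_\tau-N(t-\tau)/T-o(N)$.*

*Proof.* After $\tau$ there are only $S$-steps. Write $\varphi(j)$ for the value of $\varphi$ after $j$ of them, and let $E=2M+1$. We show by induction that
$$\varphi(j)\le(\varphi(0)-j\beta/3)_++2E. \tag{7}$$

Fix $i\in\{1,2\}$. If urn $i$ is non-empty at all indices below $j$, then (6) gives $\varphi^i(j)\le\varphi(0)-j\beta/3+E$. Otherwise, let $j'<j$ be the last index at which it is empty. Then $\varphi^i(j')=\varphi(j')/2$, and (6) gives
$$\varphi^i(j)\le\tfrac12\varphi(j')-(j-j')\tfrac\beta3+E\le\big(\varphi(0)-j'\tfrac\beta3\big)_+-(j-j')\tfrac\beta3+2E .$$
This proves (7). Part (i) follows from (5) and $\delta\beta/3=N/T$.

Under the hypotheses of (ii), part (i) gives $\varphi<1.92N$ at every step. So whenever $X\ge0.96N$ we have $\min(\eta_1,\eta_2)=2X-\varphi>0$, and $X$ has non-positive drift by (6). Hence $X\le0.99N+E<N$ throughout, that is, $I_0=0$. Both $\varphi^i$ then have drift at least $-\beta/3$ per step, which gives (ii). ∎

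So the descent lasts about $T\varphi_\tau/N$. It remains to show that the fast motion makes $\varphi_\tau/N$ random.

### 3.5 Absence of cutoff

Let $B_t$ be the sum of all proposals $\xi$, accepted or not, made by $V$-steps up to time $t$. Then $B_t=\tilde B_{u(t)}$, where $u(t)$ is the time the clock has spent above $k_0$, and $\tilde B$ is a rate-one walk with steps uniform in $\{-\ell,\dots,\ell\}$.

By (3), ${\rm Var}\,\tilde B_T\asymp N^2$ and $\ell=o(N)$. Donsker's theorem gives a constant $p>0$ such that, for large $n$,
$$\mathbb P\Big(\inf_{u\le T/2}\tilde B_u\le-N\Big)\ge p,\qquad\mathbb P\Big(\sup_{u\le3T}|\tilde B_u|\le\frac N{100}\Big)\ge p. \tag{8}$$

**From every state, the chain may mix early.** Suppose first that $\tau\ge T$. By symmetry, assume $D_0\ge0$.

When $D>\ell$ we have $\eta_1>\ell$. So no negative proposal is rejected, and by (6) the $S$-steps give $D$ a non-positive drift. Over any run of steps that each start with $D>\ell$, the increment of $D$ is therefore at most twice the increment of $B$, plus $2M$. The symmetric statement holds when $D<-\ell$.

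One step changes $D$ by at most $2\ell$, so $D$ cannot jump over $[-\ell,\ell]$. By the first bound in (8), it enters this interval by time $\tau$ with probability at least $p-o(1)$.

By the strong Markov property and the second bound in (8), with conditional probability at least $p$ the process $B$ then stays within $N/100$ of its value at the entrance time. In that case, every later excursion of $|D|$ above $\ell$ starts at height at most $3\ell$ and rises by at most $N/25+2M$. Hence, with probability at least $p^2-o(1)$,
$$|D_\tau|\le N/20,\qquad\text{and so}\qquad\varphi_\tau\le1.525N .$$
Lemma 7(i) then gives $X\le\varphi=o(N)$ at time $3.55T$.

If $\tau<T$, the same conclusion holds whp, because $\varphi_\tau\le2N$. In all cases, it holds whp at time $4.05T$. The initial states were arbitrary, so (★) gives
$${\rm tv}(3.6T)\le1-p^2+o(1),\qquad{\rm tv}(4.1T)\to0. \tag{9}$$

**From one state, the chain may mix late.** Start from $k=k_1$ and $\eta=\frac N{100}(2,92,6)$. Then $\tau=2T+o(T)$.

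Consider the free urn process, which uses the same randomness but never suppresses a move for lack of balls. Its $S$-steps are i.i.d. with mean $\frac\beta9(2,-1,-1)$. By (5), whp its displacement at each step up to time $\tau$ is
$$\frac{Nt}{300\,T}(2,-1,-1)+(0,B_t,-B_t)+o(N),$$
where $t$ is the current time.

With probability at least $p-o(1)$ we also have $\sup_{t\le\tau}|B_t|\le N/100$. The free process then stays in $\Sigma$, so it coincides with the true process up to time $\tau$. Thus
$$X_\tau\le0.99N,\qquad\varphi_\tau=1.88N+B_\tau+o(N)\in[1.86N,1.9N].$$
Lemma 7(ii) gives $\varphi_{3.8T}\ge0.05N$. On the other hand, $\pi(\varphi\ge0.05N)\to0$, because $\pi(X)=O(1/\beta)=o(N)$. Also, whp the clock is still above $k_0$ at time $T$, whereas $\pi(k>k_0)\to0$. Therefore
$${\rm tv}(3.8T)\ge p-o(1),\qquad{\rm tv}(T)\to1. \tag{10}$$

By (9) and (10), $t_{\rm mix}(\varepsilon)\asymp T\asymp\Theta(r,d)^2$ for every $\varepsilon$, while $w(p^2/2)\ge0.2T$ for large $n$. This proves Theorem 2. ∎

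## 4. Proof of Theorem 3(b)

Here we use Münch's idea in its simplest form: fixing the drift fixes the curvature, but leaves the invariant measure essentially free.

**Two chains with the same drift.** Let $\nu$ be a symmetric, fully supported law on $\{-n,\dots,n\}$, and put $c(y)=\sum_{z>y}z\nu(z)$. Consider the birth–death chain that moves from $y$ up at rate $c(y)/\nu(y)$ and down at rate $c(y-1)/\nu(y)$. (This is the Stein kernel construction.)

The chain is $\nu$-reversible and has drift exactly $-y$. So it has curvature at least $1$, and from any start it is within $2ne^{-t}$ of $\nu$ in total variation at time $t$.

Let $L_0$ and $L_1$ be the generators obtained from
$$\nu_0(y)\propto(1+|y|)^{-4}\qquad\text{and}\qquad\nu_1(0)=\tfrac12,\quad\nu_1(y)=\tfrac1{4n}\ \ (y\ne0).$$
We have $\nu_0(0)\ge1/(2\zeta(4)-1)>0.85$. The rates of $L_0$ at $y$ are $O(1+y^2)$, and those of $L_1$ are $O(n^2)$. All non-zero rates are $\gtrsim n^{-3}$, since $c(y)\ge n\nu(n)$ for $-n\le y<n$.

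**The chain.** The state is $(k,y)\in\{0,\dots,n^6\}\times\{-n,\dots,n\}$. The second coordinate $Y$ follows $L_1$ while $k\ge1$, and $L_0$ while $k=0$. The clock $k$ jumps

* from $k\ge1$ to $k-1$ at rate $n^3+k$;
* from $k$ to $k+1$ at rate $1$, for $1\le k<n^6$;
* from $0$ to $1$ at rate $u(y)=n^{-4}\nu_1(y)/\nu_0(y)$, which satisfies $n^{-5}\lesssim u(y)\lesssim n^{-1}$.

The resulting generator $G$ is reversible for $\pi(0,y)=m_0\nu_0(y)$ and $\pi(k,y)=m_k\nu_1(y)$ $(k\ge1)$, where
$$m_1=\frac{m_0\,n^{-4}}{n^3+1},\qquad m_{k+1}=\frac{m_k}{n^3+k+1}\quad(k\ge1).$$
In particular $m_0\to1$.

**Curvature.** There are three types of edge.

* On $(k,y)\sim(k,y+1)$, move the second coordinates independently, and match the clock jumps as far as possible. The distance has drift at most $-1+O(1/n)$.
* On $(k,y)\sim(k+1,y)$ with $k\ge1$, move the second coordinates together and the clocks independently. The drift is at most $-1$.
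* On $(0,y)\sim(1,y)$, independent jumps give drift at most $-n^3+O(n^2)$.

So $G$ has curvature at least $\frac12$ for large $n$. The matrix $P=I+G/(2n^6)$ is then stochastic. It has curvature at least $\kappa_n=1/(4n^6)$, and $n^6\lesssim\Delta\lesssim n^{11}$. It remains to show that, in the time scale of $G$, the mixing time has order $\log n$ and there is no cutoff.

The upper bound $t_{\rm mix}=O(\log n)$ follows from the curvature bound, because the diameter is $O(n^6)$.

**The clock.** Let $\sigma$ be the time at which the clock hits $0$. Up to $\sigma$, the clock is independent of the $L_1$-chain followed by $Y$. Put $F(k)=\sum_{j=1}^k(n^3+j)^{-1}$. Before $\sigma$, this function of the clock has drift $-1+O(n^{-3})$ and variance rate $O(n^{-3})$. Optional stopping gives, uniformly in the initial value $k$,
$$\sigma=F(k)+o(1)\quad\text{whp},\qquad\text{where}\quad F(k)\le F(n^6)=3\log n+o(1).$$
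Since $u=O(1/n)$, whp the clock then stays at $0$ for a time $10\log n$. Up to an error $o(1)$ in total variation, we may therefore treat $Y$ as an $L_0$-chain during that period.

**Early mixing.** Let $t_1=3\log n+1$, and start anywhere.

* Given $\sigma\le\frac32\log n$, the $L_0$-chain has mixed by time $t_1$. So $Y_{t_1}=0$ with probability $\nu_0(0)-o(1)$.
* Given $\frac32\log n<\sigma\le t_1$, the $L_1$-chain has mixed by time $\sigma$. So $Y_\sigma=0$ with probability $\frac12-o(1)$. By reversibility, $e^{tL_0}(0,0)\ge\nu_0(0)$ for all $t$.

Thus for large $n$ the chain is at $(0,0)$ at time $t_1$ with probability at least $0.4$. Since $\pi(0,0)\ge0.8$, we get ${\rm tv}(t_1)\le0.6$.

**Late mixing.** Let $g(y)=(1+y^2)^{-1}$. Its first and second differences are $O((1+|y|)^{-3})$ and $O((1+|y|)^{-4})$. As $L_0$ has drift $-y$ and rates $O(1+y^2)$, we have $L_0g\le Cg$ for an absolute constant $C\ge1$.

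Let $t_2=(3+1/C)\log n$, and start with $k=n^6$. With probability $\frac14-o(1)$, we have both $\sigma=3\log n+o(1)$ and $|Y_\sigma|\ge n/2$. Given this, the $L_0$-chain satisfies
$$\mathbb E\,g(Y_{t_2})\le e^{C(t_2-\sigma)}\,\frac4{n^2}=O(1/n).$$
By Markov's inequality, it has $|Y_{t_2}|>n^{1/4}$ whp. Since $\pi(|y|>n^{1/4})\to0$, we get ${\rm tv}(t_2)\ge\frac14-o(1)$.

Hence $w(1/5)\ge t_2-t_1\gtrsim\log n$, and there is no cutoff. Finally, the clock alone forces $t_{\rm mix}\ge(3-o(1))\log n$. ∎
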